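# A short proof of ubiquity for forward-reverse Brascamp–Lieb data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe's ubiquity theorem says that the closure of the equivalence class of a feasible forward-reverse Brascamp–Lieb datum contains a geometric datum. We give a self-contained proof of about one page. We normalize the datum along a maximizing sequence of Gaussians, pass to a limit, and find the required coupling by least squares. The proof uses only the Gaussian integral, finite-dimensional compactness and two first derivatives.

## 1. The theorem

Let $E=\bigoplus_{i=1}^kE_i$ and $F=\bigoplus_{j=1}^mF_j$ be orthogonal sums of Euclidean spaces. Fix real weights $c_i,d_j>0$ with $\sum_i c_i\dim E_i=\sum_j d_j\dim F_j$, and put
$$C=\bigoplus_i c_iI_{E_i},\qquad D=\bigoplus_j d_jI_{F_j}.$$
Blocks always refer to these decompositions. We write $\le$ for the positive semidefinite order on symmetric operators and $\|\cdot\|$ for the Hilbert–Schmidt norm.

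With the weights fixed, a *datum* is a linear map $B=(B_1,\dots,B_m):E\to F$.

* $B$ is **feasible** if there is a finite constant $K$ such that
$$\prod_i\Big(\int_{E_i}f_i\Big)^{c_i}\le K\prod_j\Big(\int_{F_j}g_j\Big)^{d_j}\tag{1}$$
for all nonnegative measurable functions satisfying
$$\prod_i f_i(x_i)^{c_i}\le\prod_j g_j(B_jx)^{d_j}\qquad\text{for all }x=(x_1,\dots,x_k)\in E.\tag{2}$$
The least such $K$ is denoted by $\mathrm{BL}(B)$.

* The data **equivalent** to $B$ are the maps $TBS^{-1}$, with $S$ and $T$ invertible and block diagonal.

* A datum $G$ is **geometric** if $G^*DG\le C$ and there is an operator $\Pi\ge0$ on $E$, called a *coupling*, with
$$\Pi_{ii}=I_{E_i}\quad\text{for all }i,\qquad G_j\Pi G_j^*=I_{F_j}\quad\text{for all }j.\tag{3}$$

These are the definitions of [W], and the following is the main theorem of that paper (Theorem 1.5 there).

**Theorem.** *If $B$ is feasible, then some sequence of data equivalent to $B$ converges to a geometric datum.*

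### Previous proofs

The classical case $k=c_1=1$ is due to Bez, Gauvan and Tsuji [BGT], who answered a question of Bennett and Tao [BT]. They used the scaling algorithm of Garg, Gurvits, Oliveira and Wigderson [GGOW]. Chindris and Derksen [CD, Corollary 14] extended that case to quiver data using Jordan–Hölder filtrations. A short proof of the classical case also follows from an estimate of Ammari and Figalli [AF, Lemma 3.1 and Remark 3.2]. In these settings there is no coupling to find.

The only proof of the general theorem that I know of is Watanabe's [W]. It starts from Gaussian saturation [LCCV] and the duality theorem of Courtade and Liu [CL], which express $\mathrm{BL}(B)$ through an optimization problem with an inner maximum over couplings. It then regularizes the inner maximum, differentiates it by Danskin's theorem, and derives a Lagrange condition for the maximizer. Finally it finds almost critical points by Ekeland's variational principle, corrects the errors and takes a limit.

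### What is new

The contribution of this note is a proof that needs none of those ingredients. The point is to keep the Gaussian constraint $B^*UB\le V$, which is *linear* in $(V,U)$. Linearity gives a trace inequality for the limit of the normalized data. That inequality forces the least-squares solution of (3) to be exact. So the coupling is constructed only once, after the limit has been taken.

The individual devices have precedents. Optimizing over the closure of an orbit is in the spirit of Kempf and Ness [KN], and compactness of normalized data is used in [BGT] and [AF]. The role of the coupling as a dual variable comes from [CL]. Step 3 below is a version of the standard nearest-point proof of Farkas' lemma. No result from these sources is assumed.

Section 2 is the whole proof. Section 3 records some by-products, including a dimension-free quantitative version.

## 2. The proof

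A *pair* $(V,U)$ consists of symmetric block-diagonal operators $V=\bigoplus_iV_i$ on $E$ and $U=\bigoplus_jU_j$ on $F$. For a positive definite pair, set
$$\varphi(V,U)=\sum_jd_j\log\det(U_j/d_j)-\sum_ic_i\log\det(V_i/c_i).$$

### Step 1. The limit $G$

Call a positive definite pair *admissible* if $B^*UB\le V$. For example, $(\lambda I,I)$ is admissible for large $\lambda$. For an admissible pair, the Gaussians
$$f_i(x)=e^{-\pi\langle V_ix,x\rangle/c_i},\qquad g_j(y)=e^{-\pi\langle U_jy,y\rangle/d_j}$$
satisfy (2), and (1) gives $\varphi(V,U)\le2\log\mathrm{BL}(B)$. So the supremum $M$ of $\varphi$ over admissible pairs is finite.

Choose admissible pairs whose values $\varphi_n$ tend to $M$. Taking square roots, write them as $(S_n^*CS_n,\;T_n^*DT_n)$ with $S_n,T_n$ invertible and block diagonal. The data $A_n=T_nBS_n^{-1}$ are equivalent to $B$, and admissibility says that
$$A_n^*DA_n\le C.\tag{4}$$
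Hence $(A_n)$ is bounded. After passing to a subsequence, $A_n\to G$ with $G^*DG\le C$. It remains to solve (3).

### Step 2. A trace inequality

We claim that for every pair $(X,Y)$, not necessarily positive,
$$G^*YG\le X\quad\Longrightarrow\quad\operatorname{tr}Y\le\operatorname{tr}X.\tag{5}$$

Replacing $X$ by $X+\eta I$ and letting $\eta\downarrow0$ at the end, we may assume that $X-G^*YG$ is positive definite. Then $A_n^*YA_n\le X$ for all large $n$.

Let $t>0$ be small enough that $V=C+tX$ and $U=D+tY$ are positive definite. By (4), we have $A_n^*UA_n\le V$ for all large $n$. This says that $(S_n^*VS_n,\;T_n^*UT_n)$ is admissible. Since the determinant is multiplicative,
$$M\ge\varphi(S_n^*VS_n,\;T_n^*UT_n)=\varphi_n+\varphi(V,U).$$
Letting $n\to\infty$, we obtain
$$0\ge\varphi(C+tX,\;D+tY)=t(\operatorname{tr}Y-\operatorname{tr}X)+O(t^2).$$
Dividing by $t$ and letting $t\downarrow0$ proves (5).

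### Step 3. Least squares

On the closed cone of operators $P\ge0$ on $E$, minimize
$$R(P)=\sum_i\|P_{ii}-I\|^2+\sum_j\|I-G_jPG_j^*\|^2.$$
The sublevel sets of $R$ in this cone are bounded, because $\|P\|\le\operatorname{tr}P=\sum_i\operatorname{tr}P_{ii}$. So a minimizer $\Pi$ exists. Its residuals
$$X_i=\Pi_{ii}-I,\qquad Y_j=I-G_j\Pi G_j^*$$
form a pair $(X,Y)$. For every symmetric $H$,
$$\frac12\,\frac{d}{ds}\Big|_{s=0}R(\Pi+sH)=\sum_i\operatorname{tr}(X_iH_{ii})-\sum_j\operatorname{tr}(Y_jG_jHG_j^*).$$

Take $H=vv^*$ with $v\in E$. Then $\Pi+sH\ge0$ for $s\ge0$, so the right-hand side, which equals $\langle(X-G^*YG)v,v\rangle$, is nonnegative. Thus
$$G^*YG\le X.\tag{6}$$

Take $H=\Pi$. Then $\Pi+sH\ge0$ for $|s|<1$, so the right-hand side vanishes. It equals $\operatorname{tr}\big(X(I+X)\big)-\operatorname{tr}\big(Y(I-Y)\big)$. Thus
$$\|X\|^2+\|Y\|^2=\operatorname{tr}Y-\operatorname{tr}X.\tag{7}$$

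By (5) and (6), the right-hand side of (7) is at most $0$. Hence $X=0$ and $Y=0$. This is (3), so $G$ is geometric. $\blacksquare$

## 3. By-products and remarks

Nothing in this section is needed for the theorem.

### 3.1. What the proof gives

Feasibility was used only for centered Gaussians. Moreover, *every* maximizing sequence works: the associated sequence $(A_n)$ is bounded, and all of its limit points are geometric.

The approximate statement [W, Theorem 2.1] also follows. Indeed, $A_n^*DA_n\le C$ and $(A_n)_j\Pi(A_n)_j^*\to I$ for all $j$, with a single $\Pi\ge0$ satisfying $\Pi_{ii}=I$.

### 3.2. A quantitative version

The following is a forward-reverse analogue of [AF, Lemma 3.1].

**Proposition.** *Let $B$ be feasible with $B^*DB\le C$, and let $w$ be the smallest of the weights $c_i,d_j$. Define $r\ge0$ by*
$$r^2=\min_{P\ge0}\Big(\sum_i\|P_{ii}-I\|^2+\sum_j\|I-B_jPB_j^*\|^2\Big).$$
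*Then*
$$\min(r,r^2)\le\frac8w\log\mathrm{BL}(B).$$

*Proof.* The derivation of (6) and (7) applies to any linear map in place of $G$. For $B$ it gives a pair $(X,Y)$ with
$$B^*YB\le X,\qquad \operatorname{tr}Y-\operatorname{tr}X=\|X\|^2+\|Y\|^2=r^2.$$
Put $t=w/(2\max(1,r))$. The eigenvalues of $tX_i/c_i$ and $tY_j/d_j$ lie in $[-\frac12,\frac12]$, so $(C+tX,D+tY)$ is positive definite and admissible. On that interval, $s-s^2\le\log(1+s)\le s$. Since $t/w\le\frac12$,
$$2\log\mathrm{BL}(B)\ge\varphi(C+tX,D+tY)\ge t\,r^2-\frac{t^2}{w}\|Y\|^2\ge\frac{t\,r^2}{2}=\frac w4\min(r,r^2).\qquad\blacksquare$$

### 3.3. Quiver data

The same proof gives the quiver theorem that is treated separately in the appendix of [W]. There $c_i=1$, and a datum is a finite family of maps $B_a:E_{i(a)}\to F_{j(a)}$, which we extend by zero to maps $E\to F$. The hypothesis is
$$\mathrm{Cap}=\inf_{U_1,\dots,U_m>0}\frac{\det\big(\sum_aB_a^*UB_a\big)}{\prod_j\det(U_j/d_j)^{d_j}}>0.$$

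In Section 2, replace $B^*UB$ by $\sum_aB_a^*UB_a$, and do the same for $A_n$ and $G$. Replace $G_jPG_j^*$ by $\sum_{a:\,j(a)=j}G_aPG_a^*$. Now $M\le-\log\mathrm{Cap}<\infty$, and the rest of the argument is unchanged.

It gives a limit $(G_a)$ of equivalent families $(T_nB_aS_n^{-1})$, together with a coupling $\Pi$. Since $\Pi_{ii}=I$, we have $G_a\Pi G_a^*=G_aG_a^*$. Hence
$$\sum_{a:\,j(a)=j}G_aG_a^*=I_{F_j}\quad\text{for all }j,\qquad\sum_ad_{j(a)}G_a^*G_a\le I_E.$$
Both sides of the inequality have trace $\sum_jd_j\dim F_j=\dim E$, so it is an equality. These are the equations that define a geometric quiver datum.

### 3.4. Singular couplings

It matters that the first variation in Step 3 is one-sided, because the coupling may be forced to be singular. Take the Prékopa–Leindler datum $Bx=(x_1+x_2)/2$ on $\mathbb R\oplus\mathbb R$, with $c_1=c_2=\frac12$ and $d_1=1$. If $\Pi$ has unit diagonal and off-diagonal entry $\rho\in[-1,1]$, then $B\Pi B^*=(1+\rho)/2$. So (3) forces $\rho=1$.

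For this datum and unit marginals, the regularized inner objective of [W] is
$$\log\frac{1+\rho}{2}-\tau(2+2\rho^2).$$
When $0<\tau<\frac18$, it is maximized at $\rho=1$, where its derivative is $\frac12-4\tau\neq0$. The stationarity equation in [W, Proposition 3.1] therefore needs an additional multiplier for the constraint $\Pi\ge0$. Step 3 covers singular couplings without any extra argument.
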